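\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\af}{\mathbb{A}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\qbar}{\overline{\mathbb{Q}}}

\begin{document}

\title[A short proof of the Kawaguchi--Lee inequality]
{A short proof of the height inequality for regular affine
automorphisms of $\af^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lee and Kawaguchi independently proved a sharp lower bound for
$h(f(P))/\deg f+h(f^{-1}(P))/\deg f^{-1}$, where $f$ is a regular
automorphism of $\af^n$. Lee used resolution of indeterminacy, and
Kawaguchi used $v$-adic Green functions. We deduce their theorem from
the Nullstellensatz and the triangle inequality alone, by estimating at
each place the larger and the smaller of the two summands.
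\end{abstract}

\maketitle

\section{Introduction}

A polynomial map $\af^n\to\af^n$ over $\qbar$ extends to a rational
self-map of $\pp^n$. Several polynomial maps are called \emph{jointly
regular} when no point of $\pp^n$ is a point of indeterminacy for all of
their extensions. For such maps, the absolute logarithmic height $h$
obeys an inequality due to Silverman~\cite{S1}.

\begin{thm}[Silverman]
\label{silverman}
For jointly regular polynomial maps $f_1,\dots,f_k$ of degrees
$d_1,\dots,d_k\ge1$, there is a constant $C$ with
\[
  \sum_{i=1}^k \frac{1}{d_i}\,h(f_i(P))\ge h(P)-C
  \qquad\text{for all }P\in\af^n(\qbar).
\]
\end{thm}

A polynomial automorphism $f$ is \emph{regular} when $f$ and $f^{-1}$
are jointly regular. In this case the coefficient of $h(P)$ can be
raised. Kawaguchi~\cite{K1} did this for $n=2$, and the general case was
settled independently by Lee~\cite{L1} and Kawaguchi~\cite{K2}.

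\begin{thm}[Kawaguchi, Lee]
\label{KL}
For every regular automorphism $f$ of $\af^n$ over $\qbar$, there is a
constant $C=C(f)$ with
\[
  \frac{h(f(P))}{\deg f}+\frac{h(f^{-1}(P))}{\deg f^{-1}}
  \ge\left(1+\frac{1}{\deg f\,\deg f^{-1}}\right)h(P)-C
\]
for all $P\in\af^n(\qbar)$.
\end{thm}

Lee resolves $f$ and $f^{-1}$ by Hironaka's theorem, shows by a
negativity lemma that a certain divisor is effective, and concludes
with the height machine. He extends this method to other jointly regular
maps in~\cite{L2,L3}. Kawaguchi constructs, at every place, Green
functions and invariant regions on which they can be bounded below, and
derives the theorem from these estimates.

We give a proof of Theorem~\ref{KL} that uses no blowups, no divisors
and no iteration of $f$. At a single place, the left-hand side is a sum
of two numbers. Regularity bounds the larger one, which accounts for the
coefficient~$1$. The identities $P=f^{-1}(f(P))=f(f^{-1}(P))$ bound the
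smaller one, which accounts for the coefficient
$1/(\deg f\deg f^{-1})$.

Neither of the two estimates is new. Lemma~\ref{upper} is the usual
triangle inequality bound. Lemma~\ref{lower} is the classical
Nullstellensatz argument for heights under morphisms
(see~\cite[Chapter~3]{S2}). It is the local content of
Theorem~\ref{silverman}, and it appears, in the course of the study of
Green functions, in~\cite[\S2]{K2}. A similar division into two cases is
made in~\cite{L3} for the coefficients of exceptional divisors. What we
add is the observation that the two elementary lemmas already imply
Theorem~\ref{KL}, provided that they are combined before summing over the
places. Sections~\ref{local} and~\ref{mainproof} contain the whole proof.
Section~\ref{canonical} recovers Kawaguchi's canonical height, and
Section~\ref{example} computes the constant in an example.

Throughout, $f=(f_1,\dots,f_n)$ is a regular automorphism of $\af^n$ over
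$\qbar$ and $g=(g_1,\dots,g_n)$ is its inverse. We put
$d=\deg f=\max_j\deg f_j$ and $d'=\deg g$, and we write $\phi$ and $\psi$
for the extensions of $f$ and $g$ to $\pp^n$.

\section{The Nullstellensatz and Local Estimates for $f$ and $f^{-1}$}
\label{local}

For a number field $L$, let $M_L$ be the set of absolute values on $L$
that extend the usual real or $p$-adic absolute values on $\qq$, and put
$n_v=[L_v:\qq_v]/[L:\qq]$. In a finite extension of $L$, these weights
satisfy $\sum_{w\mid v}n_w=n_v$.

\begin{df}
The \emph{$v$-adic size} and the \emph{height} of
$P=(x_1,\dots,x_n)\in\af^n(L)$ are
\[
  \|P\|_v=\max\{1,|x_1|_v,\dots,|x_n|_v\},\qquad
  h(P)=\sum_{v\in M_L}n_v\log\|P\|_v .
\]
\end{df}

Write $\phi=[F_0,\dots,F_n]$ and $\psi=[G_0,\dots,G_n]$, where
$F_0=X_0^d$, $G_0=X_0^{d'}$, and $F_j$, $G_j$ for $j\ge1$ are the
homogenizations of $f_j$, $g_j$ in degrees $d$, $d'$. The $F_j$ have no
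common factor, so their common zeros form the indeterminacy locus of
$\phi$, and likewise for the $G_j$ and $\psi$. Regularity therefore says
that the $F_j$ and $G_j$ together have no common zero in $\pp^n(\qbar)$.
By Hilbert's Nullstellensatz, the ideal they generate contains
$X_0^m,\dots,X_n^m$ for some $m\ge\max\{d,d'\}$. Taking homogeneous parts
gives identities
\begin{equation}
\label{null}
  X_i^m=\sum_{j=0}^n\bigl(A_{ij}F_j+B_{ij}G_j\bigr)\qquad(0\le i\le n),
\end{equation}
where $A_{ij}$ and $B_{ij}$ are forms over $\qbar$ of degrees $m-d$ and
$m-d'$.

Let $a_1,\dots,a_s$ be all the coefficients of all the forms
$F_j,G_j,A_{ij},B_{ij}$, listed with repetition, and let
$K=\qq(a_1,\dots,a_s)$. For a number field $L\supseteq K$ and $v\in M_L$,
put
\[
  c_v=
  \begin{cases}
    \sum_k|a_k|_v & \text{if $v$ is archimedean},\\
    \max_k|a_k|_v & \text{otherwise},
  \end{cases}
  \qquad\qquad
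  \Gamma=\sum_{v\in M_L}n_v\log c_v .
\]
One of the $a_k$ is $1$, so $c_v\ge1$, with equality for all but finitely
many $v$. Since $c_v$ depends only on the restriction of $v$ to $K$, the
real number $\Gamma\ge0$ does not depend on $L$.

In the next two lemmas, $L\supseteq K$, $v\in M_L$ and $P\in\af^n(L)$ are
arbitrary.

\begin{lem}
\label{upper}
Both of the following inequalities hold:
\[
  \|f(P)\|_v\le c_v\|P\|_v^{d},\qquad
  \|g(P)\|_v\le c_v\|P\|_v^{d'} .
\]
\end{lem}

\begin{proof}
We have $\|f(P)\|_v=\max_j|F_j(1,P)|_v$ and
$\|g(P)\|_v=\max_j|G_j(1,P)|_v$. A monomial of degree $e$ has absolute
value at most $\|P\|_v^e$ at $(1,P)$. Now apply the triangle inequality,
in its ultrametric form if $v$ is non-archimedean.
\end{proof}

\begin{lem}
\label{lower}
At least one of the following inequalities holds:
\[
  \|P\|_v^{d}\le c_v\|f(P)\|_v,\qquad
  \|P\|_v^{d'}\le c_v\|g(P)\|_v .
\]
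\end{lem}

\begin{proof}
Choose $i$ so that the $i$-th coordinate of $(1,P)$ has absolute value
$\|P\|_v$, and evaluate~\eqref{null} at $(1,P)$. Expanding $A_{ij}$ and
$B_{ij}$ into monomials and using the triangle inequality as before, we
obtain
\[
  \|P\|_v^m\le c_v\max\bigl\{\|P\|_v^{m-d}\,\|f(P)\|_v,\
  \|P\|_v^{m-d'}\,\|g(P)\|_v\bigr\}.
\]
Divide by $\|P\|_v^{m-d}$ or by $\|P\|_v^{m-d'}$, according to which term
attains the maximum.
\end{proof}

\section{Proof of the Kawaguchi--Lee Inequality}
\label{mainproof}

The following is Theorem~\ref{KL} with $C=(1+1/(dd'))\Gamma$.

\begin{thm}
\label{main}
For all $P\in\af^n(\qbar)$,
\[
  \frac1d\,h(f(P))+\frac1{d'}\,h(f^{-1}(P))
  \ge\left(1+\frac1{dd'}\right)\bigl(h(P)-\Gamma\bigr).
\]
\end{thm}

\begin{proof}
Choose a number field $L\supseteq K$ with $P\in\af^n(L)$. For
$v\in M_L$, put
\[
  p_v=\frac1d\log\|f(P)\|_v,\qquad
  q_v=\frac1{d'}\log\|g(P)\|_v,\qquad
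  r_v=\log\|P\|_v-\log c_v .
\]
Since $\log c_v\ge0$, Lemma~\ref{lower} gives
\[
  \max\{p_v,q_v\}\ge r_v .
\]
Since $P=g(f(P))=f(g(P))$, Lemma~\ref{upper} at the points $f(P)$ and
$g(P)$ gives $\|P\|_v\le c_v\|f(P)\|_v^{d'}$ and
$\|P\|_v\le c_v\|g(P)\|_v^{d}$. That is,
\[
  \min\{p_v,q_v\}\ge\frac{r_v}{dd'} .
\]
Adding the two bounds, we find
\[
  p_v+q_v\ge\left(1+\frac1{dd'}\right)r_v .
\]
Multiply by $n_v$ and sum over $v\in M_L$.
\end{proof}

\section{Kawaguchi's Canonical Height}
\label{canonical}

The principal application of Theorem~\ref{KL} is the following result of
Kawaguchi~\cite{K1,K2}. We include a derivation, a variant of the
iteration argument of~\cite{K1}, to show that it too is now elementary.

\begin{thm}[Kawaguchi]
Assume that $d,d'\ge2$. For every $P\in\af^n(\qbar)$, the limits
\[
  \widehat h_+(P)=\lim_{k\to\infty}\frac{h(f^k(P))}{d^k},\qquad
  \widehat h_-(P)=\lim_{k\to\infty}\frac{h(f^{-k}(P))}{(d')^k}
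\]
exist. Their sum $\widehat h=\widehat h_++\widehat h_-$ satisfies
$h-O(1)\le\widehat h\le 2h+O(1)$ and
\[
  \frac1d\,\widehat h\circ f+\frac1{d'}\,\widehat h\circ f^{-1}
  =\left(1+\frac1{dd'}\right)\widehat h ,
\]
and it vanishes exactly at the periodic points of $f$.
\end{thm}

\begin{proof}
Summing Lemma~\ref{upper} over the places gives $h\circ f\le dh+\Gamma$.
Hence the nonnegative sequence $d^{-k}\bigl(h(f^k(P))+\Gamma\bigr)$ is
nonincreasing, and the same holds for $g$ and $d'$. So the limits exist,
and $0\le\widehat h_\pm\le h+\Gamma$. The functional equation follows
from $\widehat h_+\circ f=d\,\widehat h_+$ and
$\widehat h_-\circ g=d'\,\widehat h_-$.

For the lower bound, take $C$ as in Theorem~\ref{KL}, define $\kappa$ by
$(1-1/d)(1-1/d')\kappa=C$, and put
\[
  u=h-\kappa,\qquad \alpha=u-\frac{u\circ g}{d'},\qquad
  \beta=u-\frac{u\circ f}{d},\qquad \theta=1-\frac1{dd'} .
\]
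Theorem~\ref{KL} becomes
$\frac1d\,u\circ f+\frac1{d'}\,u\circ g\ge(1+\frac1{dd'})u$. This can be
read as $\alpha\circ f\ge d\alpha$, and also as
$\beta\circ g\ge d'\beta$. Iterating and passing to the limit, we get
$\alpha\le\theta\,\widehat h_+$ and $\beta\le\theta\,\widehat h_-$.
Therefore
\[
  \theta u=\alpha+\frac{\beta\circ g}{d'}
  \le\theta\bigl(\widehat h_++\widehat h_-\bigr),
\]
so $h-\kappa\le\widehat h$.

If $P$ is periodic, both limits are $0$. Conversely, if
$\widehat h(P)=0$, then $\widehat h_+$ and $\widehat h_-$ vanish on the
whole orbit of $P$. This orbit is defined over one number field and has
height at most $\kappa$, so it is finite by Northcott's theorem. As $f$ is
bijective, $P$ is periodic.
\end{proof}

\section{An Example}
\label{example}

We return to the H\'enon map of $\af^3$ that is treated by explicit
blowups in~\cite{L1}:
\[
  f(x,y,z)=(y,\ z+y^2,\ x+z^2),\qquad
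  g(x,y,z)=\bigl(z-(y-x^2)^2,\ x,\ y-x^2\bigr).
\]
Here $d=2$ and $d'=4$. With $t$ as the homogenizing variable,
\begin{align*}
  (F_0,F_1,F_2,F_3)&=(t^2,\ yt,\ zt+y^2,\ xt+z^2),\\
  (G_0,G_1,G_2,G_3)&=(t^4,\ zt^3-y^2t^2+2x^2yt-x^4,\ xt^3,\ yt^3-x^2t^2),
\end{align*}
and~\eqref{null} holds with $m=4$:
\begin{align*}
  t^4&=G_0, & x^4&=(zt-y^2)F_0+2x^2F_1-G_1,\\
  y^4&=z^2F_0+(y^2-zt)F_2, & z^4&=x^2F_0+(z^2-xt)F_3 .
\end{align*}
All coefficients are integers. Their absolute values add up to at most
$5$ in each $F_j$, in each $G_j$, and over the multipliers of each
identity. So the proofs of Lemmas~\ref{upper} and~\ref{lower} work with
$c_v=5$ at the archimedean places and $c_v=1$ at the others, and the proof
of Theorem~\ref{main} gives
\[
  \frac12\,h(f(P))+\frac14\,h(f^{-1}(P))\ge\frac98\bigl(h(P)-\log5\bigr)
  \qquad\text{for all }P\in\af^3(\qbar).
\]

Kawaguchi~\cite{K2} showed that the coefficient $1+1/(dd')$ is best
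possible, and here this can be seen directly. For an integer $N\ge2$, let
$P=(-N^4,N,-N^2)$, so that $f(P)=(N,0,0)$. As $N\to\infty$,
\[
  h(f(P))=\log N,\qquad h(P)=4\log N,\qquad h(f^{-1}(P))=16\log N+o(1),
\]
and the left-hand side of the inequality equals $\frac98h(P)+o(1)$.

\begin{thebibliography}{9}

\bibitem{K1}
S.~Kawaguchi, \emph{Canonical height functions for affine plane
automorphisms}, Math. Ann. \textbf{335} (2006), 285--310.

\bibitem{K2}
S.~Kawaguchi, \emph{Local and global canonical height functions for affine
space regular automorphisms}, Algebra Number Theory \textbf{7} (2013),
1225--1252; arXiv:0909.3573.

\bibitem{L1}
C.~G.~Lee, \emph{An upper bound for the height for regular affine
automorphisms of $\af^n$}, Math. Ann. \textbf{355} (2013), 1--16;
arXiv:0909.3107.

\bibitem{L2}
C.~G.~Lee, \emph{Maximal ratio of coefficients of divisors and an upper
bound for height for rational maps}, arXiv:1002.3357.

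\bibitem{L3}
C.~G.~Lee, \emph{Height bound and preperiodic points for jointly regular
families of rational maps}, arXiv:1003.3241.

\bibitem{S1}
J.~H.~Silverman, \emph{Height bounds and preperiodic points for families of
jointly regular affine maps}, Pure Appl. Math. Q. \textbf{2} (2006),
135--145.

\bibitem{S2}
J.~H.~Silverman, \emph{The Arithmetic of Dynamical Systems}, Graduate Texts
in Mathematics 241, Springer, New York, 2007.

\end{thebibliography}

\end{document}
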